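# Global weak solutions and weak–strong uniqueness for an incompressible two-fluid model with singular energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the viscous two-fluid model with incompressible phases and capillarity has global weak solutions for large data in two and three dimensions. Each phase has its own velocity, and the pressure is the Lagrange multiplier of a pointwise volume constraint. The densities of the phases are arbitrary, either phase may vanish on any set, and no drag is required. The admissible energies include those of Cahn–Hilliard and of Flory–Huggins–de Gennes. We also prove that a weak solution coincides with a smooth, strictly mixed solution as long as the latter exists.

The starting point is the entropy estimate found by Cancès and Matthes for a two-phase gradient flow. We carry it over to flows with inertia by means of a Galerkin scheme for the volume fluxes, in which the constraint, the energy balance and the entropy balance all hold exactly.

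## 1. Introduction

This paper concerns the motion of two interpenetrating incompressible fluids with volume fractions $c_1,c_2$, velocities $u_1,u_2$ and pressures $p_1,p_2$:

$$\partial_tc_i+\operatorname{div}(c_iu_i)=0,\tag{1a}$$

$$\rho_i\big[\partial_t(c_iu_i)+\operatorname{div}(c_iu_i\otimes u_i)\big]+c_i\nabla p_i=\operatorname{div}S_i+F_i,\tag{1b}$$

$$c_1+c_2=1,\tag{1c}$$

$$p_1-p_2=\mu[c]:=-f'(c)\Delta f(c)+W'(c).\tag{1d}$$

The equations are posed on the torus $\Omega=(\mathbb R/\mathbb Z)^d$ with $d\in\{2,3\}$, and we abbreviate $c=c_1$ and $w=u_1-u_2$. With $Du$ the symmetric part of $\nabla u$, the stresses and forces are

$$S_i=c_i\big(2\nu_i(c)Du_i+\lambda_i(c)\operatorname{div}u_i\,I\big),\qquad F_i=c_i(g_i-k_iu_i)+(-1)^ic_1c_2\,b(w).$$

The densities $\rho_i>0$, the friction coefficients $k_i\ge0$ and the body forces $g_i\in\mathbb R^d$ are constants. For $r\in[0,1]$ we write $r_1=r$ and $r_2=1-r$.

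**Assumption 1.**

1. $f$ is smooth on $(0,1)$, with $f'>0$, and $a:=1/(f')^2$ is concave.
2. $W\ge0$ is continuous on $[0,1]$ and smooth on $(0,1)$. Further, $W''$ is bounded below, and $r_1r_2W''(r)$ extends continuously to $[0,1]$.
3. $\nu_i,\lambda_i$ are smooth on $[0,1]$, with $\nu_i>0$, $2\nu_i+d\lambda_i>0$, and $|\lambda_i(r)|\le K\sqrt{r_i}\,f'(r)$.
4. $b\in C^1(\mathbb R^d;\mathbb R^d)$ is monotone, has the form $b(w)=\gamma(|w|)w$, and satisfies $|\nabla b(w)|\le K(1+|w|)$.

The main examples are the Cahn–Hilliard choice $f(r)=r$ and de Gennes' singular choice

$$f'(r)^2=\frac{\sigma_1}{r}+\frac{\sigma_2}{1-r},\qquad\sigma_1,\sigma_2>0,\tag{2}$$

combined with a smooth or a logarithmic (Flory–Huggins) potential $W$. The bound on $\lambda_i$ is automatic for (2). For any other $f$ it holds if $\lambda_i$ vanishes at $r_i=0$. The drag $b$ may be linear, quadratic or zero.

### 1.1. One velocity versus two velocities

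System (1) is the two-fluid, or Euler–Euler, model of multiphase flow [13], with a gradient energy. Its inviscid version without that energy is not hyperbolic [19], and viscosity and surface tension are the classical remedies [22, 24]. For $d=2$ and linear $f$, it is a model of two viscous shallow layers between rigid plates. With (2), it is a Newtonian version of the two-fluid description of polymer blends by Doi and Onuki [12]. Closely related diffuse interface models are derived in [15].

If the phases share one momentum equation, and their relative motion is given by a diffusion law, one obtains Navier–Stokes/Cahn–Hilliard systems. For these, global weak solutions are known, also with degenerate mobility [1]. The degenerate Cahn–Hilliard equation with de Gennes' energy is treated in [9].

With two momentum equations, the global theory has been developed for *compressible* phases. Bresch, Desjardins, Ghidaglia and Grenier [4] constructed periodic weak solutions with capillarity. Bresch, Huang and Li [6] removed the capillarity in one dimension. Recent work on strong solutions includes [17, 23]. In all of these papers the pressure is a function of the partial densities, and it inherits their compactness.

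In (1) the common part of the pressures is a Lagrange multiplier. It is a priori only a distribution, and it appears multiplied by the rough and possibly vanishing functions $c_i$. The multi-dimensional results that we know for incompressible phases are local in time [7, 24], or concern a shallow-water system with a different viscous operator [11]. To our knowledge, an analogue of Leray's theory [20] for (1) has been missing, even for linear $f$ and equal densities. We provide it here.

### 1.2. Variational structure

The energy of the system is

$$\mathcal E=\sum_i\frac{\rho_i}2\int_\Omega c_i|u_i|^2+E(c),\qquad E(c)=\int_\Omega\frac12|\nabla f(c)|^2+W(c).$$

Call a pair of fluxes $(\psi_1,\psi_2)$ *admissible* if $\operatorname{div}(\psi_1+\psi_2)=0$. When (1b) is multiplied by $\psi_i/c_i$ and summed over $i$, the pressures contribute only

$$-\sum_i\int_\Omega\nabla p_i\cdot\psi_i=\int_\Omega\mu[c]\operatorname{div}\psi_1.\tag{3}$$

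Admissibility is a linear condition that does not involve $c$. For that reason we discretize the fluxes $c_iu_i$, and not the velocities. Variational schemes in density and flux have been used for compressible flow by Egger [14].

### 1.3. Estimates

The admissible pair $\psi_i=c_iu_i$ gives the energy balance. The second estimate rests on an idea of Cancès and Matthes [8]. They studied the gradient flow that results formally from (1) when inertia, viscosity, drag and body forces are dropped and $k_i>0$. They varied both phases along the heat flow, which respects the volume constraint and so does not see the multiplier. They then showed that concavity of $1/(f')^2$ turns this variation into a bound for $f(c)$ in $L^2(0,T;H^2)$.

In our setting, that variation is the admissible pair $\psi_i=\nabla c_i$. The corresponding multipliers $\nabla\log c_i$ are those of the Bresch–Desjardins entropy for a single compressible fluid [3, 5]; see [2, 18] for its use with various capillarities. Hence the same pair that eliminates the pressure also controls the inertial and viscous terms.

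### 1.4. Reformulation of the equations

In [8], the two phase potentials are expressed through a mean and a weighted difference. We split the two momentum equations in the same spirit.

A *test pair* consists of smooth vector fields $\phi_1,\phi_2$ of $(t,x,r)\in[0,\infty)\times\Omega\times[0,1]$, vanishing for large $t$, such that $\xi:=r_1\phi_1+r_2\phi_2$ is independent of $r$ and divergence free. Equivalently,

$$\phi_1=\xi+r_2\zeta,\qquad\phi_2=\xi-r_1\zeta,$$

with $\operatorname{div}\xi=0$ and an arbitrary $\zeta(t,x,r)$. Inside integrals these fields are evaluated at $r=c(t,x)$, so that $(c_1\phi_1,c_2\phi_2)$ is admissible. The symbols $\nabla$ and $\operatorname{div}$ act on the composed function, whereas $\partial_t\phi_i$, $\nabla_x\phi_i$ and $\partial_r\phi_i$ denote partial derivatives.

By (1a), the derivative of $\phi_i$ along the flow of $u_i$ is

$$\dot\phi_i:=\partial_t\phi_i+(u_i\cdot\nabla_x)\phi_i+(-1)^ic_i\operatorname{div}u_i\;\partial_r\phi_i.\tag{4}$$

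No derivative of $c$ appears in (4). With $\theta=f(c)$ and $\alpha(r)=r_1r_2f'(r)$, the work (3) for $\psi_1=c_1\phi_1$ becomes

$$\mathcal P:=-\int_\Omega\Delta\theta\,\big[(\xi+(c_2-c_1)\zeta)\cdot\nabla\theta+\alpha(c)\operatorname{div}\zeta\big]-\int_\Omega c_1c_2W''(c)\,\nabla c\cdot\zeta.\tag{5}$$

All coefficients in (5) are continuous on $[0,1]$; see Lemma 1. The momentum equations will be imposed in the form $\mathfrak R[\phi]=0$, where

$$\mathfrak R[\phi]:=\sum_i\int_\Omega\rho_ic_i^0u_i^0\cdot\phi_i(0,x,c^0)+\int_0^\infty\Big\{\sum_i\int_\Omega\big[\rho_ic_iu_i\cdot\dot\phi_i-S_i:\nabla\phi_i+F_i\cdot\phi_i\big]+\mathcal P\Big\}\,dt.\tag{6}$$

For smooth fields that satisfy (1a), (1c) and $0<c<1$, this is equivalent to (1b) and (1d). Indeed, let $R_i$ be the residual of (1b) with $p_1=\mu[c]$ and $p_2=0$. Varying $\xi$ gives $R_1+R_2=-\nabla p$ for some $p$. Varying $\zeta$ gives $c_2R_1=c_1R_2$. Hence $R_i=-c_i\nabla p$.

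### 1.5. Main results

The initial data $c^0=c^0_1=1-c_2^0:\Omega\to[0,1]$ and $u_1^0,u_2^0$ are assumed to satisfy

$$f(c^0),\ \sqrt{c_i^0}\in H^1,\qquad\sqrt{c_i^0}\,u_i^0\in L^2,\qquad\operatorname{div}(c_1^0u_1^0+c_2^0u_2^0)=0,\qquad0<\int_\Omega c^0<1.\tag{7}$$

For (2), the regularity required in (7) is just finiteness of the energy.

**Definition.** A *weak solution* consists of $c=c_1=1-c_2:[0,\infty)\times\Omega\to[0,1]$, vector fields $u_i$, and matrix fields denoted by $\nabla u_i$, where $u_i$ and $\nabla u_i$ are set to zero on $\{c_i=0\}$. They are required to have the following properties for each $T>0$.

- *Regularity:* $c\in C([0,T];L^2)$ with $c(0)=c^0$, and
$$f(c),\sqrt{c_i}\in L^\infty H^1,\quad f(c)\in L^2H^2,\quad\sqrt{c_i}\,u_i\in L^\infty L^2,\quad\sqrt{c_i}\,\nabla u_i\in L^2L^2,\quad c_1c_2b(w)\cdot w\in L^1L^1.$$
- *Kinematics:* in the sense of distributions, (1a) holds, and
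$$\nabla(c_iu_i)=c_i\nabla u_i+u_i\otimes\nabla c_i.\tag{8}$$
- *Momentum:* $\mathfrak R[\phi]=0$ for every test pair.
- *Energy:* for almost every $t>0$,
$$\mathcal E(t)+\sum_i\int_0^t\!\!\int_\Omega\big(S_i:\nabla u_i-F_i\cdot u_i\big)\le\mathcal E(0).\tag{9}$$

**Theorem 1.** *Under Assumption 1, there is a global weak solution for all initial data satisfying (7).*

**Theorem 2.** *Let $(\tilde c_i,\tilde u_i,\tilde p_i)$ be a smooth solution of (1) on $[0,T]\times\Omega$ with $0<\tilde c<1$. Then every weak solution with the same initial data satisfies $c=\tilde c$ and $u_i=\tilde u_i$ almost everywhere on $[0,T]\times\Omega$.*

Test pairs need not vanish where a phase disappears. In particular, taking $\zeta=0$ shows that the total momentum balance holds in the usual sense of Leray, with no defect measure.

The gradient energy is essential for both proofs. We make no claim about the model without it, about domains with boundary, or about more than two phases.

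### 1.6. Plan of the paper

Section 2 collects inequalities for $f$. The approximation is built in Section 3, and the entropy estimate is proved in Section 4. Section 5 gives compactness of the velocities. Theorems 1 and 2 are proved in Sections 6 and 7.

### 1.7. Notation

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $L^pX$ for $L^p(0,T;X(\Omega))$, and $\Omega_T=(0,T)\times\Omega$. Throughout, $\theta=f(c)$. Constants $K,\kappa>0$ may depend on the coefficients, the initial data and $T$. They do not depend on the approximation parameters unless this is indicated.

## 2. Preliminaries on the gradient energy

**Lemma 1.** *The function $f$ extends continuously to $[0,1]$, and $f^{-1}$ is $C^1$ on $[f(0),f(1)]$. On $(0,1)$,*

$$\kappa\le f'\le\frac K{\sqrt{r_1r_2}},\qquad|f''|\le\frac{f'}{2r_1r_2},\qquad f(r)-f(0)\le2r_1f'(r),\qquad f(1)-f(r)\le2r_2f'(r).$$

*Proof.* Being positive and concave, $a$ is bounded and extends continuously to $[0,1]$. Moreover, $a(r)/r_1$ is non-increasing and $a(r)/r_2$ is non-decreasing. This gives $a\ge\kappa r_1r_2$ and $-1/r_2\le a'/a\le1/r_1$, hence the first two estimates and the continuity of $f$. The derivative of $f^{-1}$ is $\sqrt a\circ f^{-1}$.

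For $s<r$ we have $f'(s)\le f'(r)\sqrt{r/s}$, and integration in $s$ gives the third estimate. The fourth is symmetric. ∎

In particular, $\alpha$ extends continuously with $\alpha(0)=\alpha(1)=0$, and $\nabla c=\sqrt{a(c)}\,\nabla\theta$ whenever $\theta\in H^1$.

The next inequality and its proof are due to Cancès and Matthes [8]. We repeat the argument for the torus.

**Lemma 2.** *If $c:\Omega\to(0,1)$ is smooth, then $\int_\Omega f'(c)\Delta c\,\Delta\theta\ge\frac1d\|\Delta\theta\|^2$.*

*Proof.* Put $g=f''/(f')^2$, $h=g'/f'$ and $\beta=d/(d+2)$. Since $\|\Delta\theta\|=\|\nabla^2\theta\|$, the left-hand side equals $\int|\nabla^2\theta|^2-g|\nabla\theta|^2\Delta\theta$. Add $\beta\int\operatorname{div}(g|\nabla\theta|^2\nabla\theta)=0$, and let $R$ be the trace-free part of $\nabla^2\theta$. The terms $g|\nabla\theta|^2\Delta\theta$ cancel, and we are left with

$$\int_\Omega\frac1d(\Delta\theta)^2+\big|R+\beta g\,\nabla\theta\otimes\nabla\theta\big|^2+(\beta h-\beta^2g^2)|\nabla\theta|^4.$$

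The last coefficient is non-negative because $h-g^2=-\frac12a''\ge0$. ∎

**Lemma 3.** *If $c:\Omega\to[0,1]$ and $\theta\in H^2$, then $\|\nabla\sqrt{c_i}\|_{L^4}^2\le K\|\Delta\theta\|$. If moreover $c$ is smooth and $0<c<1$, then*

$$\|\nabla^2c\|+\big\|f'(c)\,c_i\nabla^2\log c_i\big\|\le K\|\Delta\theta\|.\tag{10}$$

*Proof.* For a strictly positive $y\in H^2$, integration by parts gives

$$\int_\Omega\frac{|\nabla y|^4}{y^2}=\int_\Omega\frac{\operatorname{div}(|\nabla y|^2\nabla y)}y\le3\,\Big\|\frac{|\nabla y|^2}y\Big\|\,\|\Delta y\|.$$

This is the square-root inequality of Lions and Villani [21]. Apply it to $y=\theta-f(0)+s$ and to $y=f(1)-\theta+s$, and let $s\downarrow0$. With the last two estimates of Lemma 1, we obtain

$$\Big\|f'(c)\frac{|\nabla c|^2}{c_i}\Big\|_{L^2(\{0<c<1\})}\le6\|\Delta\theta\|.\tag{11}$$

Since $f'\ge\kappa$, this bounds $\nabla\sqrt{c_i+s}$ in $L^4$ uniformly in $s>0$, which proves the first claim. The second follows from (11), the bound on $f''$, and the identities

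$$f'(c)\nabla^2c=\nabla^2\theta-f''(c)\nabla c\otimes\nabla c,\qquad c_i\nabla^2\log c_i=\nabla^2c_i-\frac{\nabla c\otimes\nabla c}{c_i}.\qquad∎$$

## 3. Approximation by a Galerkin scheme for the fluxes

Let $\mathcal T_n$ be the space of real trigonometric polynomials of degree at most $n$, and let $\Pi_n$ be the orthogonal projection onto it. Set

$$Y_n=\big\{(\psi_1,\psi_2)\in\mathcal T_n^d\times\mathcal T_n^d:\ \operatorname{div}(\psi_1+\psi_2)=0\big\}.$$

For $\varepsilon\in(0,1)$ and $Z(r)=r_1^{-6}+r_2^{-6}$, define

$$\mathcal E_\varepsilon=\mathcal E+\frac\varepsilon2\|\Delta c\|^2+\varepsilon\int_\Omega Z(c),\qquad\mu_\varepsilon=\mu[c]+\varepsilon\Delta^2c+\varepsilon Z'(c).$$

We look for $c(t)\in\mathcal T_n$ with $0<c<1$ and for $(m_1,m_2)(t)\in Y_n$. With $c_1=c$, $c_2=1-c$ and $u_i=m_i/c_i$, they should satisfy $\partial_tc+\operatorname{div}m_1=0$ and

$$\sum_i\int_\Omega\Big[\rho_i\big(\partial_tu_i+(u_i\cdot\nabla)u_i\big)\cdot\psi_i+S_i:\nabla\frac{\psi_i}{c_i}-F_i\cdot\frac{\psi_i}{c_i}\Big]=\int_\Omega\mu_\varepsilon\operatorname{div}\psi_1\tag{12}$$

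for all $\psi\in Y_n$. Both equations (1a) then hold pointwise, and both $(m_1,m_2)$ and $(\nabla c_1,\nabla c_2)$ belong to $Y_n$.

The initial values are the trigonometric polynomials of Lemma 11 in the appendix. They depend only on $\varepsilon$, and $n$ is always taken larger than their degree.

**Lemma 4.** *The scheme has a global solution. For each $T>0$,*

$$\sup_{t\le T}\mathcal E_\varepsilon(t)+\int_{\Omega_T}\Big(\sum_ic_i|Du_i|^2+c_1c_2b(w)\cdot w\Big)\le K.\tag{13}$$

*Moreover, $c_1,c_2\ge\kappa_\varepsilon>0$ on $\Omega_T$, with $\kappa_\varepsilon$ independent of $n$.*

*Proof.* In (12), the time derivative of $m$ appears through the form $\sum_i\rho_i\int\partial_tm_i\cdot\psi_i/c_i$, which is positive definite on $Y_n$. So the scheme is an ordinary differential equation with locally Lipschitz right-hand side on the open set $\{0<c<1\}$.

The choice $\psi=m$, together with (1a), gives

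$$\frac d{dt}\mathcal E_\varepsilon+\sum_i\int_\Omega\big(S_i:\nabla u_i-F_i\cdot u_i\big)=0.\tag{14}$$

Here $S_i:\nabla u_i\ge\kappa c_i|Du_i|^2$ and

$$-\sum_iF_i\cdot u_i=c_1c_2b(w)\cdot w+\sum_ic_i\big(k_i|u_i|^2-g_i\cdot u_i\big).$$

Gronwall's lemma yields (13) on the interval of existence.

Consequently $c(t)$ is bounded in $H^2\subset C^{1/2}$ by some $K_\varepsilon$. If $c_i(t)$ attains its minimum $s$ at $x_0$, then

$$\int_\Omega\big(s+K_\varepsilon|x-x_0|^{1/2}\big)^{-6}\,dx\le K/\varepsilon.$$

As $d\le3$, the integral diverges for $s\downarrow0$, so $s\ge\kappa_\varepsilon$. The solution therefore stays in a compact subset of the phase space on bounded time intervals, and it is global. ∎

## 4. A priori estimates on the volume fractions

**Lemma 5.** *For each $T>0$, uniformly in $\varepsilon$ and $n$,*

$$\sup_{t\le T}\sum_i\|\nabla\sqrt{c_i}\|^2+\int_0^T\Big(\|\Delta\theta\|^2+\sum_i\|\sqrt{c_i}\,\nabla u_i\|^2+\varepsilon\|\nabla\Delta c\|^2\Big)dt\le K.\tag{15}$$

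*Proof.* Let $\nu_i^*>0$ be the value of $\nu_i$ at $r_i=0$, and define the entropy

$$\mathbf H=\sum_i\int_\Omega\Big(\rho_iu_i\cdot\nabla c_i+\nu_i^*\frac{|\nabla c_i|^2}{c_i}\Big).$$

By (13), $\mathbf H\ge\kappa\sum_i\|\nabla\sqrt{c_i}\|^2-K$. By Lemma 11, $\mathbf H(0)\le K$. We choose $\psi_i=\nabla c_i$ in (12) and examine each term.

*Inertia.* We have $\operatorname{div}((u\cdot\nabla)u)=2|Du|^2-|\nabla u|^2+u\cdot\nabla\operatorname{div}u$. By (1a), also $\int u_i\cdot\nabla\partial_tc_i=-\int c_iu_i\cdot\nabla\operatorname{div}u_i$. Hence

$$\int_\Omega\big(\partial_tu_i+(u_i\cdot\nabla)u_i\big)\cdot\nabla c_i=\frac d{dt}\int_\Omega u_i\cdot\nabla c_i+\int_\Omega c_i\big(|\nabla u_i|^2-2|Du_i|^2\big).$$

*Viscosity.* Put $\ell_i=\log c_i$. Using (1a) and $c_i\nabla(2\Delta\ell_i+|\nabla\ell_i|^2)=2\operatorname{div}(c_i\nabla^2\ell_i)$, we find

$$\frac d{dt}\int_\Omega\frac{|\nabla c_i|^2}{c_i}=2\int_\Omega c_iDu_i:\nabla^2\ell_i.$$

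Assumption 1 and $f'\ge\kappa$ give $|\nu_i-\nu_i^*|+|\lambda_i|\le K\sqrt{r_i}f'$. So (10) implies

$$\Big|\int_\Omega S_i:\nabla^2\ell_i-\nu_i^*\frac d{dt}\int_\Omega\frac{|\nabla c_i|^2}{c_i}\Big|\le K\|\sqrt{c_i}\,Du_i\|\,\|\Delta\theta\|.$$

*Capillarity.* By Lemma 2, convexity of $Z$, the lower bound on $W''$, and (13),

$$-\int_\Omega\mu_\varepsilon\Delta c\ge\frac1d\|\Delta\theta\|^2+\varepsilon\|\nabla\Delta c\|^2-K.$$

*Forces.* We have

$$\sum_i\int_\Omega F_i\cdot\nabla\ell_i=\sum_ik_i\int_\Omega c_i\operatorname{div}u_i-\int_\Omega b(w)\cdot\nabla c.$$

The last integral has lost the weight $c_1c_2$. To restore it we use the identities

$$\nabla c=\nabla\big[c_1c_2(c_2-c_1)\big]+6c_1c_2\nabla c,\qquad w\cdot\nabla c=-\sum_ic_i\operatorname{div}u_i,$$

the second of which is $\operatorname{div}(m_1+m_2)=0$. They give

$$-\int_\Omega b(w)\cdot\nabla c=\int_\Omega c_1c_2\Big[(c_2-c_1)\operatorname{div}b(w)+6\gamma(|w|)\sum_ic_i\operatorname{div}u_i\Big].$$

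Both $|\nabla b(w)|$ and $\gamma(|w|)$ are at most $K(1+|w|)$, and $\|\sqrt{c_1c_2}\,w\|\le K$ by (13). The forces therefore contribute at most $K\sum_i\|\sqrt{c_i}\,\nabla u_i\|$.

Collecting the terms and using Young's inequality, we arrive at

$$\frac{d\mathbf H}{dt}+\frac1{2d}\|\Delta\theta\|^2+\sum_i\frac{\rho_i}2\|\sqrt{c_i}\,\nabla u_i\|^2+\varepsilon\|\nabla\Delta c\|^2\le K+K\sum_i\|\sqrt{c_i}\,Du_i\|^2.$$

The right-hand side is bounded in $L^1(0,T)$ by (13). ∎

By Lemma 3, it follows that $c$ is bounded in $L^2H^2$, and that $\nabla\sqrt{c_i}$ and $\nabla c$ are bounded in $L^4(\Omega_T)$.

## 5. Compactness of the velocities

We say that a test pair has *margin* $\delta>0$ if $\phi_i=0$ for $r_i\le\delta$, $i=1,2$. Put

$$\|\phi\|_*=\sup_t\|\phi(t)\|_{C^3(\Omega\times[0,1])}+\Big(\int_0^\infty\|\partial_t\phi(t)\|_{C^0}^2\,dt\Big)^{1/2}.$$

**Lemma 6.** *One can choose $n=n(\varepsilon)$ such that the following holds. Let $\mathfrak R_\varepsilon$ denote the expression (6) for the Galerkin solution and its initial values. If $\phi$ has margin $\delta$ and is supported in $t<T\le1/\varepsilon$, then*

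$$|\mathfrak R_\varepsilon[\phi]|\le K_\delta\sqrt\varepsilon\,\|\phi\|_*.$$

*Proof.* Let $\psi_i(t,x)=c_i\,\phi_i(t,x,c)$. Integrating by parts and using (1a), we get

$$\mathfrak R_\varepsilon[\phi]=\mathfrak G[\psi]-\varepsilon\int_{\Omega_T}\big(\Delta^2c+Z'(c)\big)\operatorname{div}\psi_1,\tag{16}$$

where

$$\begin{aligned}\mathfrak G[\psi]={}&\sum_i\rho_i\int_\Omega u_i(0)\cdot\psi_i(0)+\sum_i\rho_i\int_{\Omega_T}u_i\cdot\partial_t\psi_i\\&+\int_{\Omega_T}\Big\{\mu_\varepsilon\operatorname{div}\psi_1-\sum_i\Big[\rho_i(u_i\cdot\nabla)u_i\cdot\psi_i+S_i:\nabla\frac{\psi_i}{c_i}-F_i\cdot\frac{\psi_i}{c_i}\Big]\Big\}.\end{aligned}$$

Since $\Pi_n\psi(t)\in Y_n$, equation (12) gives $\mathfrak G[\psi]=\mathfrak G[\psi-\Pi_n\psi]$.

Let $K_\varepsilon$ denote constants that are independent of $n$ and $\phi$. On the time interval $(0,1/\varepsilon)$, Lemmas 4 and 5 give bounds by $K_\varepsilon$ for $1/c_i$ in $L^\infty$, for $c$ in $L^\infty H^2\cap L^2H^3$, and for $u_i$ in $L^\infty L^2\cap L^2H^1$. Hence $\partial_tc$ is bounded in $L^2L^2$, $\mu_\varepsilon$ in $L^2H^{-1}$, and $(u_i\cdot\nabla)u_i$ and $F_i$ in $L^2L^1$. By the chain rule,

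$$\|\psi\|_{L^2H^3}+\|\partial_t\psi\|_{L^2L^2}+\|\psi(0)\|\le K_\varepsilon\|\phi\|_*.$$

In the first line of $\mathfrak G[\psi-\Pi_n\psi]$ we move $1-\Pi_n$ onto $u_i$, which gains a factor $1/n$. Because $H^2\subset L^\infty$, the second line is at most $K_\varepsilon\|\psi-\Pi_n\psi\|_{L^2H^2}$. Altogether,

$$|\mathfrak G[\psi]|\le K_\varepsilon n^{-1}\|\phi\|_*,$$

and we choose $n(\varepsilon)\ge K_\varepsilon/\varepsilon$.

It remains to bound the last term of (16). We have $\psi_1=0$ where $c\le\delta$, and $\psi_1=\xi$ where $c\ge1-\delta$. So $\operatorname{div}\psi_1$ vanishes on both sets, and the term with $Z'$ is at most $K_\delta\,\varepsilon\|\phi\|_*$. By (15) and Lemma 3, the other term is at most

$$K\varepsilon\|\nabla\Delta c\|_{L^2L^2}\|\psi_1\|_{L^2H^2}\le K\sqrt\varepsilon\,\|\phi\|_*.\qquad∎$$

From now on, $(c^\varepsilon,u_1^\varepsilon,u_2^\varepsilon)$ denotes the Galerkin solution with $n=n(\varepsilon)$. We let $\varepsilon\downarrow0$ along a sequence and pass to subsequences without relabelling. A diagonal argument makes these independent of $T$.

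The functions $c^\varepsilon$ are bounded in $L^\infty H^1$, and $\partial_tc^\varepsilon$ is bounded in $L^\infty H^{-1}$. Hence $c^\varepsilon\to c$ in $C([0,T];L^2)$ and almost everywhere. By (15) and interpolation,

$$\theta^\varepsilon\rightharpoonup\theta\ \text{ in }L^2H^2,\qquad\nabla\theta^\varepsilon\to\nabla\theta\ \text{ and }\ \nabla c^\varepsilon\to\nabla c\ \text{ in }L^2(\Omega_T).\tag{17}$$

**Lemma 7.** *There are fields $u_i$ such that $u_i^\varepsilon\to u_i$ almost everywhere on $\{c_i>0\}$. For every smooth $\eta$ on $[0,1]$ that vanishes near $0$,*

$$\eta(c_i^\varepsilon)u_i^\varepsilon\to\eta(c_i)u_i\quad\text{and}\quad c_i^\varepsilon u_i^\varepsilon\to c_iu_i\qquad\text{in }L^2(\Omega_T).\tag{18}$$

*Proof.* *Step 1: regularity in space.* The field $\eta(c_i^\varepsilon)u_i^\varepsilon$ is bounded in $L^\infty L^2$. Its gradient $\eta\nabla u_i^\varepsilon+\eta'u_i^\varepsilon\otimes\nabla c_i^\varepsilon$ is bounded in $L^2L^{4/3}$. For $d\le3$ we have $W^{1,4/3}\subset H^{1/4}\subset L^{12/5}$. By interpolation,

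$$\eta(c_i^\varepsilon)u_i^\varepsilon\ \text{ is bounded in }\ L^2H^{1/4}\cap L^{7/3}(\Omega_T).\tag{19}$$

*Step 2: a mean and a weighted difference.* Fix a smooth $G:[0,1]\to[0,1]$ with $G=0$ near $0$ and $G=1$ near $1$. Define

$$M^\varepsilon=G(c^\varepsilon)\rho_1u_1^\varepsilon+(1-G(c^\varepsilon))\rho_2u_2^\varepsilon,\qquad q^\varepsilon=\rho_1u_1^\varepsilon-\rho_2u_2^\varepsilon.$$

Let $\mathbb P$ be the orthogonal projection onto divergence-free fields. We claim that $\mathbb PM^\varepsilon$ is precompact in $L^2(\Omega_T)$, and that so is $\eta(c^\varepsilon)q^\varepsilon$ for each $\eta\in C_c^\infty(0,1)$.

By (19), it suffices to show that each spatial Fourier coefficient is precompact in $L^2(0,T)$. Let $e(x)$ be a vector-valued trigonometric polynomial, and let $\varphi\in C_c^\infty(0,T)$. We use the test pairs defined by

$$(r_1\phi_1,r_2\phi_2)=\varphi\,\big(Ge,(1-G)e\big)\ \text{ if }\operatorname{div}e=0,\qquad(r_1\phi_1,r_2\phi_2)=\varphi\,(\eta e,-\eta e)\ \text{ for any }e.$$

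Both have a positive margin. Let $z^\varepsilon(t)$ be $\int M^\varepsilon\cdot e$ in the first case and $\int\eta(c^\varepsilon)q^\varepsilon\cdot e$ in the second. In (6), the term containing $\varphi'$ is $\int z^\varepsilon\varphi'$. By (13) and (15), all other integrands are $\varphi$ times functions that are bounded in $L^2L^1$. So Lemma 6 gives

$$\Big|\int_0^Tz^\varepsilon\varphi'\Big|\le K\|\varphi\|_{L^2}+K\sqrt\varepsilon\,\|\varphi\|_{H^1},$$

and this extends to all $\varphi\in H_0^1(0,T)$.

Expand $z^\varepsilon$ in a cosine series on $(0,T)$, and let $\varphi$ be the primitive of the part with frequencies above $L$. It follows that this part has norm at most $K(L^{-1}+\sqrt\varepsilon)$. Since $z^\varepsilon$ is bounded, the claim follows.

*Step 3: the constraint.* We have

$$\rho_1u_1^\varepsilon=M^\varepsilon+(1-G(c^\varepsilon))q^\varepsilon,\qquad\rho_2u_2^\varepsilon=M^\varepsilon-G(c^\varepsilon)q^\varepsilon.\tag{20}$$

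So the divergence-free field $\bar u^\varepsilon=c_1^\varepsilon u_1^\varepsilon+c_2^\varepsilon u_2^\varepsilon$ equals $\sigma(c^\varepsilon)M^\varepsilon+\omega(c^\varepsilon)q^\varepsilon$, where

$$\sigma=\frac{r_1}{\rho_1}+\frac{r_2}{\rho_2}\ge\kappa,\qquad\omega=\frac{r_1(1-G)}{\rho_1}-\frac{r_2G}{\rho_2}.$$

Note that $|\omega|\le Kr_1r_2$, and that $\sqrt{c_1^\varepsilon c_2^\varepsilon}\,q^\varepsilon$ is bounded in $L^2(\Omega_T)$. Hence $\omega(c^\varepsilon)q^\varepsilon$ can be approximated, uniformly in $\varepsilon$, by sequences $\eta(c^\varepsilon)q^\varepsilon$ from Step 2. It is therefore precompact.

Let $M^\varepsilon\rightharpoonup M$ in $L^2(\Omega_T)$. Then

$$\int_{\Omega_T}\sigma(c^\varepsilon)|M^\varepsilon-M|^2=\int_{\Omega_T}\bar u^\varepsilon\cdot\mathbb P(M^\varepsilon-M)-\int_{\Omega_T}\big(\omega(c^\varepsilon)q^\varepsilon+\sigma(c^\varepsilon)M\big)\cdot(M^\varepsilon-M)\to0.$$

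*Step 4: conclusion.* Along a subsequence, $M^\varepsilon$ converges almost everywhere, and $q^\varepsilon$ converges almost everywhere on $\{0<c<1\}$. At almost every point where $c_i=1$, we have $\rho_iu_i^\varepsilon=M^\varepsilon$ for small $\varepsilon$. So (20) shows that $u_i^\varepsilon$ converges almost everywhere on $\{c_i>0\}$.

The first limit in (18) now follows from (19) and Vitali's theorem. The second follows from the first, since the norm of $c_i^\varepsilon u_i^\varepsilon$ in $L^2(\{c_i^\varepsilon\le\delta\})$ is at most $K\sqrt\delta$. ∎

## 6. Convergence and conclusion of the proof of Theorem 1

Let $\sqrt{c_i^\varepsilon}\,\nabla u_i^\varepsilon\rightharpoonup A_i$ in $L^2(\Omega_T)$. Define $\nabla u_i=A_i/\sqrt{c_i}$ on $\{c_i>0\}$, and set $u_i=0$ and $\nabla u_i=0$ elsewhere.

**Lemma 8.** *The limit has the regularity, kinematics and energy properties of a weak solution. Moreover, $\mathfrak R[\phi]=0$ for every test pair with a positive margin.*

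*Proof.* The regularity follows from (13) and (15) by lower semicontinuity and Fatou's lemma. Equation (1a) follows from (18).

If $\eta$ vanishes near $0$, then (17) and (18) allow us to pass to the limit in the product rule:

$$\nabla(\eta(c_i)u_i)=\eta(c_i)\nabla u_i+\eta'(c_i)\,u_i\otimes\nabla c_i.$$

Let $\eta'\to1$ boundedly and pointwise on $(0,1]$. Since $|u_i||\nabla c_i|=2|\sqrt{c_i}\,u_i||\nabla\sqrt{c_i}|$ is integrable, we obtain (8).

For (9), integrate (14) in time and drop the non-negative regularizing terms at time $t$. We use Fatou's lemma for the kinetic energy, the friction and the drag. We use weak lower semicontinuity for $E(c)$ and for the viscous dissipation. The latter is a non-negative quadratic form in $\sqrt{c_i^\varepsilon}\,\nabla u_i^\varepsilon$ whose coefficients converge boundedly almost everywhere. The work of the $g_i$ converges by (18), and Lemma 11 takes care of the initial energy.

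Now let $\phi$ have a positive margin. By Lemma 6, it suffices to show that $\mathfrak R_\varepsilon[\phi]\to\mathfrak R[\phi]$.

- In the inertial term, $\phi_i$ and its partial derivatives vanish for small $c_i^\varepsilon$. So this term converges by (18) and the weak convergence of $\sqrt{c_i^\varepsilon}\operatorname{div}u_i^\varepsilon$.
- The viscous term and $\mathcal P$ are products of a weakly and a strongly convergent sequence in $L^2(\Omega_T)$, by (17).
- For the drag, note that $|b(w)|=b(w)\cdot w/|w|$. By (13), the region $|w^\varepsilon|\ge L$ contributes at most $K/L$, and the same holds in the limit. After a continuous cutoff at $|w^\varepsilon|\approx L$, the drag converges boundedly almost everywhere.

The remaining forces converge by (18), and the initial term converges by Lemma 11. ∎

We have not shown that $\sqrt{c_i^\varepsilon}\,u_i^\varepsilon$ converges strongly where $c_i=0$, and we do not need to. The margin is removed in the limit equation instead. Density-dependent test functions and truncations have been used for a single Korteweg fluid in [5, 2]. Here the truncation must respect the constraint, so the flux taken from the vanishing phase is given to the other one.

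**Lemma 9.** *We have $\mathfrak R[\phi]=0$ for every test pair.*

*Proof.* By (1a) and (8), $c\in W^{1,1}(\Omega_T)$, and

$$\partial_tc_i+u_i\cdot\nabla c_i=-c_i\operatorname{div}u_i\quad\text{almost everywhere}.\tag{21}$$

Hence $\nabla c$, $\nabla\theta$ and $c_i\operatorname{div}u_i$ vanish almost everywhere on $\{c_1c_2=0\}$.

Let $\eta$ be smooth, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For $\delta<1/8$ define

$$\hat\zeta=\eta\Big(\frac{r_1}\delta\Big)\frac{\phi_1}{r_2}-\eta\Big(\frac{r_2}\delta\Big)\frac{\phi_2}{r_1},\qquad\hat\phi=(r_2\hat\zeta,-r_1\hat\zeta).$$

Then $\hat\phi$ is a test pair with $\hat\xi=0$, and $\phi-\hat\phi$ has margin $\delta$. So $\mathfrak R[\phi]=\mathfrak R[\hat\phi]$ by Lemma 8.

Uniformly in $\delta$, the field $\hat\zeta$ and its partial derivatives in $t$ and $x$ are bounded, and

$$|\partial_r\hat\zeta|\le\frac K{r_1r_2},\qquad|\partial_r\hat\phi_i|\le\frac K{r_i}.$$

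Using $\alpha(c)\nabla c=c_1c_2\nabla\theta$, we see that the space-time integrand of $\mathfrak R[\hat\phi]$ is dominated by a multiple of

$$\sum_i\Big[c_i|u_i|\big(1+|u_i|+|\nabla u_i|\big)+\sqrt{c_i}\,|\nabla u_i|\big(1+|\nabla\sqrt{c_i}|\big)+|F_i|\Big]+(1+|\Delta\theta|)(1+|\nabla\theta|).$$

This function is integrable on $\Omega_T$.

At points where $0<c<1$, the integrand is zero for small $\delta$. On $\{c_1c_2=0\}$ it is zero almost everywhere for every $\delta$, for the following reasons. The terms of the absent phase carry the factor $c_i=0$. For the other phase, $\hat\phi_i$, $\partial_t\hat\phi_i$ and $\nabla_x\hat\phi_i$ vanish, while $\partial_r\hat\phi_i$ is multiplied by $\nabla c$ or by $c_i\operatorname{div}u_i$. In (5), we have $\nabla\theta=\nabla c=0$ and $\alpha(c)=0$.

The integrand of the initial term is $c_1^0c_2^0(\rho_1u_1^0-\rho_2u_2^0)\cdot\hat\zeta$, which also tends to zero under an integrable bound. By dominated convergence, $\mathfrak R[\hat\phi]\to0$ as $\delta\downarrow0$. ∎

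Lemmas 8 and 9 prove Theorem 1.

## 7. Proof of Theorem 2

We use the relative energy method; see [10], and [16] for Korteweg fluids. In this section, constants may depend on the smooth solution, and a tilde marks all quantities associated with it.

The pair $(\tilde u_1,\tilde u_2)$ is not a test pair, because $c_1\tilde u_1+c_2\tilde u_2$ need not be divergence free. We replace it as follows. Fix $\eta\in C_c^\infty(0,1)$ with $\eta=1$ near the range of $\tilde c$, and put

$$\xi=\tilde c_1\tilde u_1+\tilde c_2\tilde u_2,\qquad j=\tilde c_1\tilde c_2\tilde w,\qquad\zeta=\frac{\eta(r)}{r_1r_2}\,j.$$

The associated fields satisfy $\phi_i(t,x,\tilde c)=\tilde u_i$, and the flux of the first phase is

$$\psi(r):=r\phi_1=r\xi+\eta(r)j.$$

It is affine in $r$ near $\tilde c$. This is what allows us to control the cubic gradient term in Lemma 10 below.

Write

$$v_i=u_i-\phi_i,\qquad y=\theta-\tilde\theta,\qquad e=|c-\tilde c|+|\nabla(c-\tilde c)|.$$

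The range of $\tilde c$ is compact in $(0,1)$. Hence $|y|$ and $|c-\tilde c|$ are comparable. For the same reason, every $G$ that is bounded on $[0,1]$ and smooth on $(0,1)$ satisfies

$$\Big|G(c)-G(\tilde c)-\frac{G'(\tilde c)}{f'(\tilde c)}\,y\Big|\le Ky^2.\tag{22}$$

From $\nabla c=\sqrt{a(c)}\,\nabla\theta$ we get $e\le K(|y|+|\nabla y|)$. We also have $|\phi_i-\tilde u_i|+|\nabla\phi_i-\nabla\tilde u_i|\le Ke$.

**Lemma 10.** *Fix $t\in[0,T]$. For any $c:\Omega\to[0,1]$ with $f(c)\in H^2$, the quantity*

$$\mathcal Q:=-\mathcal P-\int_\Omega\big[\psi(c)\cdot\nabla\tilde\mu+(c-\tilde c)\,\partial_t\tilde\mu\big]$$

*satisfies $|\mathcal Q|\le K(1+\|y\|_{H^2}^2)\|y\|_{H^1}^2$.*

*Proof.* Let $W_\eta$ be a primitive of $\eta W''$. By (5),

$$\begin{aligned}\mathcal Q={}&\int_\Omega\Delta\theta\;\xi\cdot\nabla\theta+\int_\Omega\Delta\theta\;\eta'(c)\,j\cdot\nabla\theta+\int_\Omega\Delta\theta\,(\eta f')(c)\operatorname{div}j\\&-\int_\Omega\big[W_\eta(c)\operatorname{div}j+\psi(c)\cdot\nabla\tilde\mu+(c-\tilde c)\partial_t\tilde\mu\big].\end{aligned}$$

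We first show that each of the four integrals is a continuous affine functional of $y\in H^2$, up to an error of the stated size.

The first integral equals $-\int\nabla\xi:\nabla\theta\otimes\nabla\theta$, so its error is $O(\|\nabla y\|^2)$. For the fourth, use (22).

In the second integral, $|\eta'(c)|\le Ky^2$ by the choice of $\eta$. So it is bounded by

$$K\int_\Omega y^2(1+|\Delta y|)(1+|\nabla y|)\le K\|y\|_{L^4}^2\big(1+\|y\|_{H^2}\big)+K\|y\|_{L^\infty}^2\|y\|_{H^1}\|y\|_{H^2}.$$

This is of the stated size by Agmon's inequality $\|y\|_{L^\infty}^2\le K\|y\|_{H^1}\|y\|_{H^2}$, which holds for $d\le3$.

In the third integral, apply (22) to $G=\eta f'$. The remainder contributes at most $K\|\Delta\theta\|\,\|y\|_{L^4}^2$. The quadratic term is the integral of $y\Delta y$ against a smooth function, and it is $O(\|y\|_{H^1}^2)$ after an integration by parts.

It remains to see that the affine part of $\mathcal Q$ is zero. For smooth $c$ with values in $(0,1)$,

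$$\mathcal Q=-\int_\Omega(\mu[c]-\tilde\mu)\operatorname{div}\psi(c)-\int_\Omega(c-\tilde c)\,\partial_t\tilde\mu.$$

Let $L$ be the linearization of $\mu$ at $\tilde c$. It is symmetric, being the Hessian of $E$. We have $\operatorname{div}\psi(\tilde c)=-\partial_t\tilde c$ and $\partial_t\tilde\mu=L\partial_t\tilde c$. So $\mathcal Q$ vanishes at $c=\tilde c$, and its derivative there in a smooth direction $h$ is

$$\int_\Omega Lh\,\partial_t\tilde c-\int_\Omega h\,L\partial_t\tilde c=0.\qquad∎$$

*Proof of Theorem 2.* Define

$$\mathcal R_0=\sum_i\frac{\rho_i}2\int_\Omega c_i|v_i|^2+E(c)-E(\tilde c)-\int_\Omega\tilde\mu\,(c-\tilde c),\qquad\mathcal R=\mathcal R_0+\Lambda\|c-\tilde c\|^2.$$

By (22), the last three terms of $\mathcal R_0$ add up to $\frac12\|\nabla y\|^2+O(\|y\|^2)$. For large $\Lambda$ we therefore have

$$\mathcal R\ge\kappa\Big(\sum_i\|\sqrt{c_i}\,v_i\|^2+\|y\|_{H^1}^2\Big).$$

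The differential relations below are understood in integrated form, between $0$ and almost every $t$.

Since $\partial_t(c-\tilde c)=-\operatorname{div}\big(c_1v_1+\psi(c)-\psi(\tilde c)\big)$, we have $\frac d{dt}\|c-\tilde c\|^2\le K\mathcal R$.

By (21) and the chain rule in $W^{1,1}$,

$$\frac d{dt}\int_\Omega\frac12c_i|\phi_i|^2=\int_\Omega c_i\phi_i\cdot\dot\phi_i.$$

Combine this with (9), and with $\mathfrak R=0$ for the pair $\phi$ multiplied by cutoffs in time. The result is

$$\frac d{dt}\Big[\sum_i\frac{\rho_i}2\int_\Omega c_i|v_i|^2+E(c)\Big]\le\sum_i\int_\Omega\big[-\rho_ic_iv_i\cdot\dot\phi_i-S_i:\nabla v_i+F_i\cdot v_i\big]-\mathcal P.$$

Next, $\operatorname{div}(c_1v_1+c_2v_2)=0$ and $\tilde\mu=\tilde p_1-\tilde p_2$ give

$$\frac d{dt}\Big[E(\tilde c)+\int_\Omega\tilde\mu(c-\tilde c)\Big]=\int_\Omega\Big[(c-\tilde c)\partial_t\tilde\mu+\psi(c)\cdot\nabla\tilde\mu+\sum_ic_iv_i\cdot\nabla\tilde p_i\Big].$$

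We subtract, and express $\nabla\tilde p_i$ by (1b). After an integration by parts, which is justified by (8), we obtain

$$\frac{d\mathcal R_0}{dt}\le\mathcal Q+I_1+I_2+I_3+I_4,$$

where

$$\begin{aligned}I_1&=-\sum_i\int_\Omega\Big(S_i-\frac{c_i}{\tilde c_i}\tilde S_i\Big):\nabla v_i,&I_2&=-\sum_i\rho_i\int_\Omega c_iv_i\cdot\big(\dot\phi_i-\partial_t\tilde u_i-(\tilde u_i\cdot\nabla)\tilde u_i\big),\\I_3&=\sum_i\int_\Omega\tilde S_i:v_i\otimes\nabla\frac{c_i}{\tilde c_i},&I_4&=\sum_i\int_\Omega\Big(F_i-\frac{c_i}{\tilde c_i}\tilde F_i\Big)\cdot v_i.\end{aligned}$$

Put $\mathcal D=\sum_i\|\sqrt{c_i}\,Dv_i\|^2$.

*The term $I_1$.* The symmetric matrix in brackets equals $c_i\big(2\nu_i(c)Dv_i+\lambda_i(c)\operatorname{div}v_i\,I+O(e)\big)$. Hence $I_1\le-\kappa\mathcal D+K\mathcal R$.

*The term $I_2$.* The expression (4) is affine in $(u_i,\operatorname{div}u_i)$, with coefficients that are smooth in $c$. Evaluated on the smooth solution, it gives $\partial_t\tilde u_i+(\tilde u_i\cdot\nabla)\tilde u_i$. So the bracket in $I_2$ is bounded by $K(e+|v_i|+|Dv_i|)$, and $I_2\le K\mathcal R+K\sqrt{\mathcal R\mathcal D}$.

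*The term $I_3$.* Distinguishing the cases $c_i\ge\tilde c_i/2$ and $c_i<\tilde c_i/2$, we find

$$\Big|\nabla\frac{c_i}{\tilde c_i}\Big|\le K\sqrt{c_i}\,\big(e+|y|\,|\nabla\sqrt{c_i}|\big).$$

By $H^1\subset L^4$ and Lemma 3, $I_3\le K(1+\|\Delta\theta\|)\mathcal R$.

*The term $I_4$.* The body forces cancel, and

$$I_4\le-\int_\Omega c_1c_2\big(b(w)-b(\phi_1-\phi_2)\big)\cdot(v_1-v_2)+K\mathcal R.$$

Since $v_1-v_2=w-(\phi_1-\phi_2)$ and $b$ is monotone, $I_4\le K\mathcal R$.

Together with Lemma 10 and Young's inequality, these estimates give

$$\mathcal R(t)\le\mathcal R(0)+K\int_0^t\big(1+\|\theta\|_{H^2}^2\big)\mathcal R\,ds\qquad\text{for almost every }t\le T.$$

The weight is integrable because $\theta\in L^2H^2$, and $\mathcal R(0)=0$. Gronwall's lemma gives $\mathcal R=0$. Hence $c=\tilde c$, and then $u_i=\phi_i=\tilde u_i$. ∎

## Appendix

**Lemma 11.** *Assume (7). There are trigonometric polynomials $c^{0,\varepsilon}$ and $m_i^{0,\varepsilon}$ with the following properties:*

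- *$0<c^{0,\varepsilon}<1$ and $\operatorname{div}(m_1^{0,\varepsilon}+m_2^{0,\varepsilon})=0$;*
- *$c^{0,\varepsilon}\to c^0$ and $m_i^{0,\varepsilon}\to c_i^0u_i^0$ in $L^2$ as $\varepsilon\downarrow0$;*
- *$\mathcal E_\varepsilon(0)$ and $\|\nabla(c_i^{0,\varepsilon})^{1/2}\|$ are bounded, and $\limsup_{\varepsilon\downarrow0}\mathcal E_\varepsilon(0)\le\mathcal E(0)$.*

*Proof.* Let $(J_l)$ be an approximate identity consisting of strictly positive trigonometric polynomials, for instance convex combinations of Fejér kernels with the constant $1$. Consider $J_l*c^0$ and $J_l*(c_i^0u_i^0)$. They have the first property, and they converge in $L^2$ as $l\to\infty$.

By the Cauchy–Schwarz inequality and concavity of $a$,

$$|J_l*\nabla c^0|^2\le\big(J_l*a(c^0)\big)\big(J_l*|\nabla f(c^0)|^2\big)\le a(J_l*c^0)\,\big(J_l*|\nabla f(c^0)|^2\big).$$

So convolution does not increase the gradient energy. The same argument, with $r_i$ in place of $a(r)$, applies to $\int|\nabla c_i|^2/c_i$ and to the kinetic energies. The integral of $W$ converges by continuity.

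Finally, let $l=l(\varepsilon)$ tend to infinity so slowly that the two regularizing terms in $\mathcal E_\varepsilon(0)$ stay bounded and tend to zero. ∎
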